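\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Var}{Var}

\title{Counting Egyptian Fractions Beyond the Exponential Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_x(n)$ be the number of subsets of $\{1,\dots,n\}$ whose reciprocals sum to a fixed positive rational $x$. The exponential growth rate of $N_x(n)$ is known. We prove an asymptotic formula for $N_x(n)$ itself and use it to find every term of $\ln N_x(n)$ that is larger than $n/\ln n$. These terms are governed by the number of distinct subsums of the harmonic series.
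\end{abstract}

\section{Introduction}

An Egyptian fraction is a sum of distinct unit fractions. Much of the modern work on these sums has been guided by the problems in the monograph of Erd\H{o}s and Graham~\cite{EG}, among them the coloring problem settled by Croot~\cite{Cr03} and the density problem settled by Bloom~\cite{Bl}.

Our subject is their counting problem~\cite[Page 36]{EG}, listed as Problem 297 in~\cite{EP}. Write $s(A)=\sum_{a\in A}1/a$ and let $N_x(n)$ be the number of $A\subseteq[n]$ with $s(A)=x$. Erd\H{o}s and Graham asked for the size of $N_1(n)$. Upper bounds exponentially smaller than $2^n$ were given in the answers to a MathOverflow question of Tikhomirov~\cite{T} and by Steinerberger~\cite{St}. Conlon, Fox, He, Mubayi, Pham, Suk and Verstra\"ete~\cite{CFH} then proved that $\ln N_x(n)=\gamma_xn+o(n)$ for every fixed positive rational $x$, with an explicit constant $\gamma_x$. Liu and Sawhney~\cite{LS} independently obtained the case $x=1$. As far as we know, these are the most precise estimates to date.

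We determine the $o(n)$ term up to $O(n/\ln n)$. Given $x>0$, let $\lambda>0$ be the solution of $I(\lambda)=x$, where
\[
I(\mu)=\int_0^1\frac{du}{u(1+e^{\mu/u})},
\]
and put
\[
f(u)=\ln(1+e^{-\lambda/u}),\qquad \kappa_x=\int_0^1f(u)\,du,\qquad \gamma_x=\kappa_x+\lambda x.
\]
Integration by parts shows that $\gamma_x=\ln(1+e^{-\lambda})$. In the notation of~\cite{CFH}, $\gamma_x=c_x\ln2$. For $x=1$, we have $\gamma_1\approx0.6316$ and $\kappa_1\approx0.5044$. We write $\ln_j$ for the $j$-fold iterated natural logarithm. A sum or product of iterated logarithms with no upper limit includes only those terms which are at least $1$.

\begin{theorem}\label{thm:main}
For every fixed positive rational $x$,
\[
\ln N_x(n)=\gamma_xn-\frac{\kappa_xn}{\ln n}\Bigl(\ln_2n+\ln_3n-\sum_{j\ge5}\ln_jn+O(1)\Bigr).
\]
In particular, $N_x(n)=\exp\bigl(\gamma_xn-(\kappa_x+o(1))\,n\ln\ln n/\ln n\bigr)$.
\end{theorem}

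The absence of $\ln_4n$ is not a misprint. Up to $O(1)$, the expression in parentheses is $\ln K(n)$, where $K(n)$ is the least $k$ for which $1,1/2,\dots,1/k$ have at least $n$ distinct subset sums. In terms of $K(n)$, we confine the $O(1)$ term to an explicit interval of length $\ln2+o(1)$ (Theorem~\ref{thm:explicit}), though we do not determine it exactly. Behind both statements is an asymptotic formula for $N_x(n)$ itself, with relative error $O(n^{-1/3})$ (Theorem~\ref{thm:formula}). Its main term is built from local factors, each involving at most $(\ln n)^{10}$ denominators.

The proof has three steps. If $s(A)=x$ and $p$ is a large prime, then the multiples $pj$ that lie in $A$ must satisfy $\sum1/j\equiv0\pmod p$. It is well known that this rules out all multiples of primes larger than a constant times $n/\ln n$ (see, for example,~\cite{Cr01,LS,Ma}). In the first step, we condition on all these congruences and prove a local limit theorem for the resulting random set. This gives the asymptotic formula and expresses $\gamma_xn-\ln N_x(n)$, up to a small error, as a sum of costs, one for each large prime. In the second step, we estimate $K(n)$. In the third, we show that there is a threshold at $p\asymp n/K(n)$. Above it, the congruence for a typical prime has only the empty solution, so all multiples of $p$ are lost. Below it, a typical prime has a small absorbing set whose reciprocal sums cover every residue class, so the congruence costs very little. The main new ingredient is the construction of this absorbing set at the optimal scale.

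\section{Counting through local factors}\label{sec:local}

We begin by setting up the asymptotic formula. Throughout the paper, $n$ is large, $p$ denotes a prime,
\[
L=\ln n,\qquad y=n/L^{10},\qquad Q=\lcm(1,2,\dots,\lfloor y\rfloor),
\]
and $x\in[\eps,1/\eps]$ for a fixed $\eps>0$, on which implied constants may depend. We write $e(u)=e^{2\pi iu}$ and $\|u\|$ for the distance from $u$ to the nearest integer. A rational whose denominator is coprime to $p$ is regarded as a residue modulo $p$. We use Mertens' estimates and the prime number theorem, with error term $O(v/(\ln v)^5)$, without further comment.

Let $\cU$ be the set of divisors of $Q$ in $[n]$. For $p\le n$, let the \emph{block} $\cB_p$ be the set of $m\in[n]$ divisible by a power of $p$ exceeding $y$. Since $y^2>n$, the set $\cU$ and the blocks partition $[n]$. Call $A\subseteq[n]$ \emph{admissible} if $Qs(A)\in\bZ$. The denominator of $Qs(A\cap\cB_p)$ is a power of $p$, so $A$ is admissible if and only if every $A\cap\cB_p$ is admissible. Hence,
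\[
Z(t):=\sum_{A\text{ admissible}}e^{-ts(A)}=\prod_{m\in\cU}(1+e^{-t/m})\prod_{p\le n}Z_p(t),\qquad\text{where}\quad Z_p(t)=\sum_{\substack{B\subseteq\cB_p\\B\text{ admissible}}}e^{-ts(B)}.
\]
For $p>y$, we have $\cB_p=p\cdot[n/p]$, and $p\cdot B$ is admissible exactly when $s(B)\equiv0\pmod p$.

\begin{theorem}\label{thm:formula}
Suppose that $x\in[\eps,1/\eps]$ and $Qx\in\bZ$. The function $g(t)=xt+\ln Z(t)$ has a unique minimizer $\tau$, which satisfies $\tau=\lambda n+O(n(\ln L)^2/L)$, and
\[
N_x(n)=\bigl(1+O(n^{-1/3})\bigr)\frac{e^{g(\tau)}}{Q\sqrt{2\pi g''(\tau)}}.
\]
\end{theorem}

The weights $e^{-ts(A)}$ are the maximum entropy weights of~\cite{CFH,LS}. The difference is that those papers discard the numbers with a large prime power factor, while we keep them. A similar decomposition into prime blocks was used by Sinha~\cite{Si} for the problem in which denominators may be repeated.

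We first check that the blocks are small. If $q$ is the least power of $p$ exceeding $y$, then $|\cB_p|\le n/q$ and $s(\cB_p)\le(1+10\ln L)/q$. The sum of $1/q$ over the nonempty blocks is at most $\sum_{y<p\le n}1/p+\sqrt n/y\ll(\ln L)/L$. Therefore,
\begin{equation}\label{eq:blocks}
|\cB_p|\le L^{10},\qquad s(\cB_p)\le\frac{L^{11}}n,\qquad\sum_p|\cB_p|\ll\frac{n\ln L}L,\qquad\sum_ps(\cB_p)\ll\frac{(\ln L)^2}L.
\end{equation}
In particular, $\cV=\cU\cap(n/8,n]$ has at least $n/2$ elements.

The next lemma handles the minor arcs. Its proof follows the method of Croot~\cite{Cr03} and Bloom~\cite{Bl}, in the form given by Liu and Sawhney~\cite[Section 3]{LS}. It is shorter here because we can afford to lose powers of $L$.

\begin{lemma}\label{lem:minor}
Let $F(\theta)=\sum_{m\in\cV}\|\theta/m\|^2$. For any fixed $c>0$ and $n$ sufficiently large,
\[
\int_{n^{2/3}\le|\theta|\le Q/2}e^{-cF(\theta)}\,d\theta\le\frac1n.
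\]
\end{lemma}

\begin{proof}
Let $H=n/(40L)$ and $I_\theta=[\theta-H,\theta+H]$. Say that $m\in\cV$ is \emph{far} if $I_\theta$ contains no multiple of $m$, in which case $\|\theta/m\|\ge1/(40L)$. Write $Q=\prod_{q\in\cQ}q$, where the elements of $\cQ$ are powers of distinct primes, and let $D(\theta)$ be the set of $q\in\cQ$ that divide more than $L^5$ far numbers. Each $m\le n$ is divisible by at most $2L$ elements of $\cQ$, so
\begin{equation}\label{eq:F}
F(\theta)\ge\frac{|D(\theta)|L^5}{2L(40L)^2}=\frac{|D(\theta)|L^2}{3200}.
\end{equation}

\begin{claim}
Some integer in $I_\theta$ is divisible by every $q\in\cQ\setminus D(\theta)$.
\end{claim}

\begin{proof}
Let $\cR$ be the set of primes in $(2L,4L]$, whose product exceeds $n$. Fix $q\in\cQ\setminus D(\theta)$ and put $X=n/(4Lq)\ge L^9/4$. Consider the products $d$ of two distinct primes from $(\sqrt X/2,\sqrt X]$, neither of which divides $q$. These primes lie between $4L$ and $y$, and there are $\gg X/L^2\gg L^7$ such products. As $d$ varies and $r$ runs over the elements of $\cR$ not dividing $q$, the numbers $qdr$ are distinct divisors of $Q$ in $(n/8,n]$. At most $L^5$ of them are far, so we may fix $d$ for which none is far.

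Since $qd>n/(16L)>2H$, the interval $I_\theta$ contains at most one multiple of $qd$. It therefore contains exactly one, and this integer is divisible by $q$ and by every $r\in\cR$. But $I_\theta$ contains at most one multiple of $\prod_{r\in\cR}r$, so the integer we have found does not depend on $q$.
\end{proof}

By the claim, if $D(\theta)=D$, then $\theta$ is within $H$ of a multiple of $Q/\prod_{q\in D}q$. The set of such $\theta$ in $[-Q/2,Q/2]$ has measure at most $2H\prod_{q\in D}q\le n^{|D|+1}$. By \eqref{eq:F}, the $\theta$ with $D(\theta)\ne\emptyset$ contribute at most
\[
\sum_{j\ge1}n^{2j+1}e^{-cjL^2/3200}\le\frac1{2n}
\]
to the integral. If $D(\theta)=\emptyset$ and $|\theta|\le Q/2$, then $|\theta|\le H$, so $\|\theta/m\|=|\theta|/m$ for all $m\in\cV$. In the range of integration, this gives $F(\theta)\ge\theta^2/(2n)\ge n^{1/3}/2$, so these $\theta$ also contribute at most $1/(2n)$.
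\end{proof}

For the major arc, we use a standard estimate for characteristic functions~\cite[Chapter V, Lemma 1]{Pe}.

\begin{lemma}\label{lem:petrov}
Let $X$ be a sum of finitely many independent random variables $X_j$ of mean zero. Let $\sigma^2=\Var X>0$ and $\rho=\sum_j\bE|X_j|^3<\infty$. Then, for $|v|\le\sigma^3/(4\rho)$,
\[
\bigl|\bE e^{ivX/\sigma}-e^{-v^2/2}\bigr|\le16\rho\sigma^{-3}|v|^3e^{-v^2/3}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Choose an admissible set $A$ with probability $e^{-ts(A)}/Z(t)$ and let $W=s(A)$. By the factorization of $Z(t)$,
\[
W=\sum_{m\in\cU}\frac{Y_m}m+\sum_pW_p
\]
is a sum of independent random variables, where $Y_m$ is Bernoulli with mean $\xi_m=1/(1+e^{t/m})$ and $0\le W_p\le s(\cB_p)$. We have $g'(t)=x-\bE W$ and $g''(t)=\Var W>0$. Comparing a Riemann sum with its integral and using \eqref{eq:blocks}, we find that
\begin{equation}\label{eq:gprime}
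g'(\mu n)=x-I(\mu)+O((\ln L)^2/L),
\end{equation}
uniformly for $\mu$ in a compact subset of $(0,\infty)$. Since $I'$ is continuous and negative, $g'$ has a unique zero $\tau$, and it lies in the stated range.

Now take $t=\tau$, so that $\bE W=x$, and put $\sigma^2=g''(\tau)$. Every set with reciprocal sum $x$ is admissible and $Q(W-x)$ is always an integer. Thus, with $\phi(\theta)=\bE\,e(\theta(W-x))$,
\begin{equation}\label{eq:inversion}
N_x(n)=e^{g(\tau)}\Pr[W=x]=\frac{e^{g(\tau)}}Q\int_{-Q/2}^{Q/2}\phi(\theta)\,d\theta.
\end{equation}
For $m\in\cV$, the probability $\xi_m$ is bounded away from $0$ and $1$. Together with \eqref{eq:blocks}, this gives
\begin{equation}\label{eq:sigma}
1/n\ll\sigma^2\ll1.
\end{equation}
Since $|1-\xi+\xi e(u)|^2\le1-16\xi(1-\xi)\|u\|^2$, it also gives $|\phi(\theta)|\le e^{-cF(\theta)}$ for some $c=c(\eps)>0$. By Lemma~\ref{lem:minor}, the range $|\theta|\ge n^{2/3}$ contributes at most $1/n$ to the integral in \eqref{eq:inversion}.

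The sum $\rho$ of the centered absolute third moments of the summands of $W$ satisfies
\[
\rho\le\sum_{m\le n}\frac{e^{-\tau/m}}{m^3}+\sum_ps(\cB_p)\Var W_p\ll\frac1{n^2}+\frac{L^{11}\sigma^2}n\ll\frac{L^{11}\sigma^2}n.
\]
Hence, $\rho/\sigma^3\ll L^{11}/\sqrt n$, and Lemma~\ref{lem:petrov} applies with $v=2\pi\sigma\theta$ for all $|\theta|\le n^{2/3}$. As $\sigma n^{2/3}\gg n^{1/6}$, we obtain
\[
\int_{|\theta|\le n^{2/3}}\phi(\theta)\,d\theta=\frac{1+O(n^{-1/3})}{\sigma\sqrt{2\pi}}.
\]
The theorem now follows from \eqref{eq:inversion} and \eqref{eq:sigma}.
\end{proof}

We end the section with the logarithmic form of Theorem~\ref{thm:formula}. For $p\le n$, let
\[
w_p=\sum_{m\in\cB_p}f(m/n),\qquad\delta_p=e^{-w_p}Z_p(\lambda n).
\]
Then $\delta_p$ is the probability that a random subset of $\cB_p$ is admissible, when each $m$ is included independently with probability $1/(1+e^{\lambda n/m})$. The empty set is admissible, so
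\begin{equation}\label{eq:trivial}
0\le\ln(1/\delta_p)\le w_p\le|\cB_p|\le L^{10},
\end{equation}
and $\ln(1/\delta_p)=w_p$ if no other subset of $\cB_p$ is admissible.

\begin{lemma}\label{lem:cost}
Under the hypotheses of Theorem~\ref{thm:formula},
\[
\ln N_x(n)=\gamma_xn-\sum_{y<p\le n}\ln(1/\delta_p)+O\bigl(n(\ln L)^4/L^2\bigr).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:formula}, \eqref{eq:sigma} and the bound $\ln Q\ll y$, we have $\ln N_x(n)=g(\tau)+O(y)$. By convexity and \eqref{eq:gprime},
\[
0\le g(\lambda n)-g(\tau)\le g'(\lambda n)(\lambda n-\tau)\ll n(\ln L)^4/L^2.
\]
Moreover,
\[
g(\lambda n)=\lambda xn+\sum_{m\le n}f(m/n)+\sum_{p\le n}\ln\delta_p=\gamma_xn+O(1)+\sum_{p\le n}\ln\delta_p,
\]
as $f$ is monotone and bounded. A prime $p\le y$ has a nonempty block only if $p\le\sqrt n$. By \eqref{eq:trivial}, these primes contribute $O(\sqrt nL^{10})$.
\end{proof}

\section{Distinct sums of unit fractions}\label{sec:distinct}

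For a finite set $M$ of positive integers, let $\Sigma(M)=\{s(B):B\subseteq M\}$. Put $S(k)=|\Sigma([k])|$, so that $K=K(n)$ is the least $k$ with $S(k)\ge n$. The aim of this section is the following estimate.

\begin{lemma}\label{lem:K}
We have
\[
K\asymp\frac{\ln n\,\ln_2n}{\prod_{j\ge4}\ln_jn}.
\]
Moreover, $S(\lfloor\alpha K\rfloor)=n^{\alpha+o(1)}$ for every fixed $\alpha>0$.
\end{lemma}

The function $S(k)$ was studied by Bleicher and Erd\H{o}s~\cite{BE75,BE76}, and we follow their approach of recursing on large prime factors. We will quote the lower bound of Bettin, Greni\'e, Molteni and Sanna~\cite[Theorem 1]{BGMS}: if $r\ge4$ and $\ln_rk\ge3/2$, then
\begin{equation}\label{eq:BGMS}
\ln S(k)\ge2\ln2\,\Bigl(1-\frac{3}{2\ln_rk}\Bigr)\frac k{\ln k}\prod_{j=3}^r\ln_jk.
\end{equation}
We believe that a matching upper bound has been announced in connection with Problem 320 of~\cite{EP}, and we claim no novelty for it. We include a proof, since we also need to know that $\ln S(k)$ varies regularly.

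Three simple facts will be used repeatedly.
\begin{enumerate}
\item[(a)] If $M$ and $M'$ are disjoint, then $|\Sigma(M\cup M')|\le|\Sigma(M)||\Sigma(M')|$.
\item[(b)] A nonzero difference of two elements of $\Sigma([k])$ has numerator at most $(1+\ln k)\lcm(1,\dots,k)=e^{(1+o(1))k}$ in absolute value. For large $k$, this numerator has at most $2k$ prime factors.
\item[(c)] If $\sqrt k\le z\le k$ and no element of $M\subseteq[k]$ has a prime factor exceeding $z$, then $|\Sigma(M)|\le e^{O(z)}$. Indeed, the elements of $\Sigma(M)$ lie in $[0,1+\ln k]$ and have a common denominator which is at most $k^{\pi(z)}=e^{O(z)}$.
\end{enumerate}
For real $J>0$, define
\[
\Phi(J)=\sum_{j\le J}\frac{\ln S(j)}{j(j+1)}.
\]
Since $S(j)\le2^j$, we have $\Phi(2J)=\Phi(J)+O(1)$ and, for $J\ge2$, $\Phi(J)\ll\ln J$.

\begin{lemma}\label{lem:S}
For large $k$ and $J$,
\[
\ln S(k)=\frac k{\ln k}\bigl(\Phi(\ln k)+O(1)\bigr)\qquad\text{and}\qquad\Phi(J)\asymp\prod_{j\ge2}\ln_jJ.
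\]
\end{lemma}

\begin{proof}
For $1\le j\le\ln k$, the number of primes $q$ with $\lfloor k/q\rfloor=j$ is
\[
\frac k{j(j+1)\ln k}\Bigl(1+O\Bigl(\frac{\ln_2k}{\ln k}\Bigr)\Bigr).
\]
Let $\cP_J$ be the set of primes $q$ with $1\le\lfloor k/q\rfloor\le J$. For $J\le\ln k$, it follows that
\begin{equation}\label{eq:rec}
\sum_{q\in\cP_J}\ln S(\lfloor k/q\rfloor)=\frac k{\ln k}\bigl(\Phi(J)+O(1)\bigr).
\end{equation}
The sets $q\cdot[k/q]$ with $q\in\cP_J$ are disjoint, since these primes exceed $\sqrt k$.

Take $J=\ln k$. The elements of $[k]$ outside these sets have no prime factor exceeding $k/\ln k$, so (a), (c) and \eqref{eq:rec} give the upper bound on $\ln S(k)$. For the lower bound, take $J=\frac12\ln k$ and consider the sums $\sum_{q\in\cP_J}u_q/q$ with $u_q\in\Sigma([k/q])$, all of which lie in $\Sigma([k])$. Multiplying such a sum by $q$ and reducing modulo $q$ recovers $u_q$ modulo $q$. This determines $u_q$, because the numerators in (b) are here at most $k^{1/2+o(1)}<q$. The sums are therefore distinct, and \eqref{eq:rec} gives the lower bound.

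We turn to $\Phi$. Applying \eqref{eq:BGMS} with $k=\lceil e^J\rceil$ and the largest $r$ for which $\ln_rk\ge2$, and comparing with the estimate just proved, we get $\Phi(J)\gg\prod_{j\ge2}\ln_jJ$. In the other direction, choose $C\ge1$ so that $\ln S(j)\le(j/\ln j)\Psi(\ln j)$ for all $j\ge2$, where $\Psi=\Phi+C$. For $J\ge e^e$,
\[
\Psi(J)\le C+1+\Psi(\ln J)\sum_{2\le j\le J}\frac1{j\ln j}\le\Psi(\ln J)(\ln_2J+C')
\]
for an absolute constant $C'$. Iterating until the argument falls below $e^e$ gives $\Psi(J)\ll\prod_{j\ge2}(\ln_jJ+C')$, where $j$ is restricted by $\ln_jJ\ge1$. Read in reverse order, these numbers $\ln_jJ$ are at least $1,e,e^e,\dots$. Their reciprocals thus have bounded sum, and deleting $C'$ changes the product by a bounded factor.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
Let $K_0=L\ln L/\Phi(\ln L)$. By Lemma~\ref{lem:S}, $\Phi(\ln L)\asymp\prod_{j\ge4}\ln_jn$, which tends to infinity and is $(\ln L)^{o(1)}$. If $\alpha>0$ is fixed and $k\sim\alpha K_0$, then $\ln k\sim\ln L$ and $\Phi(\ln k)=\Phi(\ln L)+O(1)$, so Lemma~\ref{lem:S} gives $\ln S(k)\sim\alpha L$. Since $S$ is increasing, $K\sim K_0$, and both assertions follow.
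\end{proof}

In particular, $K=L(\ln L)^{1+o(1)}$.

\section{Subset sums of inverses modulo most primes}\label{sec:cover}

We now show that, once $S(k)$ is somewhat larger than $n^2$, a small subset of $[k]$ suffices to represent every residue modulo almost every prime up to $n$.

\begin{theorem}\label{thm:cover}
Fix $\alpha>2$ and let $k=\lfloor\alpha K\rfloor$. There is a set $M\subseteq[k]$ with $|M|=o(k)$ and $s(M)=o(1)$ such that $\Sigma(M)$ meets every residue class modulo $p$ for all but $O(n/L^{20})$ primes $p\in(k,n]$.
\end{theorem}

By Lemma~\ref{lem:K}, the statement is false for $\alpha<1$, so $k$ is optimal up to a constant factor. For comparison, the absorption in~\cite{CFH} clears a prime $p$ from a denominator using multipliers of size $p^{\eps}$, while Liu and Sawhney~\cite{LS} use multipliers of size $(\ln p)^{1+o(1)}$. Their arguments apply to all large primes. We reach the threshold by allowing exceptions.

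The proof combines a second moment bound for the Fourier coefficients of one random sum with a pointwise bound for those of another. The second moment bound comes from counting collisions, as in Gallagher's larger sieve~\cite{Ga} (see also~\cite[Lemma 5]{BvD}). The pointwise bound comes from the following lemma. Let $\cP$ be the set of primes in $(5L,10L]$ and put
\[
J=\lfloor\sqrt{\ln L}\rfloor,\qquad M_0=\{qj:q\in\cP,\ j\in[J]\}.
\]
Then $|M_0|=o(L)$ and $M_0\subseteq[K]$. We write $\ol m$ for the inverse of $m$ modulo $p$.

\begin{lemma}\label{lem:gap}
For all but at most $n/L^{20}$ primes $p\in(K,n]$, every integer $a\not\equiv0\pmod p$ satisfies
\[
\sum_{m\in M_0}\|a\ol m/p\|^2>(\ln L)^2.
\]
\end{lemma}

The idea is to encode each exceptional prime by a short list of small integers. Using only the primes in $\cP$ gives slightly more than $n$ possible lists, which is useless. Their multiples let us shrink each entry by a factor $\lcm(1,\dots,J)$, and this is enough. Liu and Sawhney~\cite[Section 1.2]{LS} suggest a related use of small divisors to amplify residues.

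\begin{proof}
Put
\[
\nu=\Bigl\lceil\frac{2L}{\ln(5L)}\Bigr\rceil,\qquad\eta=\frac{\ln L}{\sqrt\nu},\qquad\Lambda=\lcm(1,\dots,J),\qquad G=\frac{10L\eta}\Lambda.
\]
Since $|\cP|\sim5L/\ln L$, we have $2\nu\le|\cP|\le3\nu$. Also, $\eta\asymp(\ln L)^{3/2}/\sqrt L$, while $\Lambda=e^{(1+o(1))J}$ is $L^{o(1)}$ but exceeds every fixed power of $\ln L$. Hence,
\begin{equation}\label{eq:G}
1\le G\le\sqrt{5L}/64.
\end{equation}

Suppose that the conclusion fails for $p$ and $a$. Let $r_m$ be the representative of $a\ol m$ in $(-p/2,p/2)$. At most $\nu$ elements $m\in M_0$ have $|r_m|>\eta p$. We may therefore choose $\cP'\subseteq\cP$ of size $\nu$ such that $|r_{qj}|\le\eta p$ for all $q\in\cP'$ and $j\in[J]$. For such $q$ and $j$, the integer $jr_{qj}-r_q$ is divisible by $p$ and has absolute value at most $(J+1)\eta p<p$. It thus vanishes, so $j$ divides $r_q$. It follows that $\Lambda$ divides $r_q$.

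Let $a'\ne0$ be the representative of $a\ol\Lambda$ in $(-p/2,p/2)$. For each $q\in\cP'$, we have $q(r_q/\Lambda)=a'+b_qp$ for some integer $b_q$. This integer satisfies
\begin{equation}\label{eq:code}
a'+b_qp\equiv0\pmod q\qquad\text{and}\qquad|b_q|\le G+1/2.
\end{equation}

We claim that $\cP'$ and the list $(b_q)_{q\in\cP'}$ determine $p$. Suppose that they arise from both $(p_1,a_1')$ and $(p_2,a_2')$. By \eqref{eq:code}, the integer $a_1'p_2-a_2'p_1$ is divisible by $\prod_{q\in\cP'}q>(5L)^\nu\ge n^2$. Its absolute value is less than $n^2$, so $a_1'p_2=a_2'p_1$. As $p_1$ does not divide $a_1'$, we get $p_1=p_2$.

There are at most $2^{3\nu}$ choices for $\cP'$ and at most $2G+2\le4G$ choices for each $b_q$. By \eqref{eq:G} and the inequality $(5L)^{\nu-1}<n^2$, the number of exceptional primes is at most
\[
(32G)^\nu\le2^{-\nu}(5L)^{\nu/2}\le2^{-\nu}\sqrt{5L}\,n\le n/L^{20}.\qedhere
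\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $z=k/(\ln k)^2$ and let $M$ be the set of $m\le k$ with a prime factor exceeding $z$. The reciprocals of the primes in $(z,k]$ sum to $O(\ln_2k/\ln k)$, so
\[
|M|\ll\frac{k\ln_2k}{\ln k}=o(k),\qquad s(M)\ll\frac{(\ln_2k)^2}{\ln k}=o(1).
\]
Since $z=o(L)$, we have $M_0\subseteq M$. By (a), (c) and Lemma~\ref{lem:K},
\[
|\Sigma(M\setminus M_0)|\ge S(k)e^{-O(z)}2^{-|M_0|}=n^{\alpha+o(1)}.
\]
Build $M_1\subseteq M\setminus M_0$ one element at a time, stopping as soon as $|\Sigma(M_1)|\ge n$. Then $|\Sigma(M_1)|<2n$. As $\alpha>2$, it follows from (a) that $M_2=M\setminus(M_0\cup M_1)$ also satisfies $|\Sigma(M_2)|\ge n$.

Let $X_0,X_1,X_2$ be independent, where $X_0=s(B)$ for a uniformly random $B\subseteq M_0$ and $X_i$ is uniformly distributed on $\Sigma(M_i)$ for $i=1,2$. Their sum always lies in $\Sigma(M)$. For a prime $p\in(k,n]$, view the $X_i$ as residues modulo $p$ and put $\phi_i(a)=\bE\,e(aX_i/p)$.

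For $i=1,2$, let $X_i'$ be an independent copy of $X_i$. By Parseval's identity,
\[
V_i(p):=\sum_{a\bmod p}|\phi_i(a)|^2=p\Pr[X_i\equiv X_i'\ (\mathrm{mod}\ p)].
\]
The rationals $X_i$ and $X_i'$ are equal with probability at most $1/n$. Otherwise, by (b), they are congruent modulo at most $2k$ primes. Hence,
\[
\sum_{k<p\le n}V_i(p)\le n(1+2k)\le nL^2,
\]
so $V_1(p),V_2(p)\le L^{22}$ for all but at most $2n/L^{20}$ primes $p\in(k,n]$.

Let $p$ satisfy these two bounds and the conclusion of Lemma~\ref{lem:gap}. Since $|\cos\pi u|\le e^{-\|u\|^2}$, every $a\not\equiv0\pmod p$ satisfies
\[
|\phi_0(a)|=\prod_{m\in M_0}|\cos(\pi a\ol m/p)|\le e^{-(\ln L)^2}.
\]
By Fourier inversion and the Cauchy--Schwarz inequality, for every residue $b$,
\[
p\Pr[X_0+X_1+X_2\equiv b\ (\mathrm{mod}\ p)]\ge1-\sum_{a\not\equiv0}|\phi_0(a)\phi_1(a)\phi_2(a)|\ge1-L^{22}e^{-(\ln L)^2}>0.
\]
Thus, $\Sigma(M)$ meets every residue class modulo $p$.
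\end{proof}

\section{Local absorption}

We can now prove a sharper and uniform version of Theorem~\ref{thm:main}. Let $C_0$ denote Euler's constant and put
\[
\beta_x=C_0+\frac1{\kappa_x}\int_0^1f(u)\ln u\,du.
\]

\begin{theorem}\label{thm:explicit}
Fix $\eps>0$. Let $x\in[\eps,1/\eps]$ be a rational whose denominator has no prime power factor exceeding $n/(\ln n)^{10}$, and define $\Delta$ by
\[
\ln N_x(n)=\gamma_xn-\frac{\kappa_xn}{\ln n}\bigl(\ln K(n)+\beta_x+\Delta\bigr).
\]
Then $-o(1)\le\Delta\le\ln2+o(1)$ as $n\to\infty$, uniformly in $x$.
\end{theorem}

Theorem~\ref{thm:main} follows at once, since Lemma~\ref{lem:K} gives
\[
\ln K(n)=\ln_2n+\ln_3n-\sum_{j\ge5}\ln_jn+O(1).
\]
We need one more lemma, which computes the cost of losing all multiples of the primes above $n/k$.

\begin{lemma}\label{lem:w}
For integers $k$ with $L\le k\le L^2$,
\[
\sum_{n/k<p\le n}w_p=\frac{\kappa_xn}L\bigl(\ln k+\beta_x+o(1)\bigr).
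\]
\end{lemma}

\begin{proof}
The sum equals $\sum_{j\le k}\sum_{n/k<p\le n/j}f(pj/n)$. The function $f$ is increasing and bounded, and $\ln v=L+O(\ln L)$ for $n/k\le v\le n$. By partial summation, the inner sum is therefore
\[
\int_{n/k}^{n/j}\frac{f(vj/n)}{\ln v}\,dv+O\Bigl(\frac n{jL^3}\Bigr)=\frac n{jL}\biggl(\int_{j/k}^1f(u)\,du+O\Bigl(\frac{\ln L}L\Bigr)\biggr).
\]
Summing over $j$ gives
\[
\frac nL\biggl(\int_0^1f(u)\sum_{j\le ku}\frac1j\,du+o(1)\biggr).
\]
To finish, note that $\sum_{j\le ku}1/j=\ln(ku)+C_0+O(1/(ku))$ for all $u>0$ and that $\int_0^1f(u)\,du/u=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The hypothesis on $x$ says that $Qx\in\bZ$. By Lemma~\ref{lem:cost}, it is enough to estimate
\[
T=\sum_{y<p\le n}\ln(1/\delta_p)
\]
to within $o(n/L)$. Fix $\alpha>0$ and let $k=\lfloor\alpha K\rfloor$, so that $L\le k\le L^2$.

\begin{claim}\label{cl:upper}
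If $\alpha<1$, then $T\ge\sum_{n/k<p\le n}w_p-o(n/L)$.
\end{claim}

\begin{proof}
If $p>n/k$ and $\cB_p$ has a nonempty admissible subset, then $p$ divides the numerator of a nonzero element of $\Sigma([k])$. By (b) and Lemma~\ref{lem:K}, there are at most $2kS(k)=n^{\alpha+o(1)}$ such primes, and each has $w_p\le L^{10}$. Every other prime $p>n/k$ has $\ln(1/\delta_p)=w_p$, and the remaining terms of $T$ are nonnegative.
\end{proof}

\begin{claim}\label{cl:lower}
If $\alpha>2$, then $T\le\sum_{n/k<p\le n}w_p+o(n/L)$.
\end{claim}

\begin{proof}
By \eqref{eq:trivial}, we need only show that the primes in $(y,n/k]$ contribute $o(n/L)$ to $T$. Let $M$ be given by Theorem~\ref{thm:cover}. Again by \eqref{eq:trivial}, the exceptional primes in that theorem contribute $O(n/L^{10})$.

Let $p\in(y,n/k]$ be a prime which is not exceptional. Recall that $\delta_p=\Pr[s(B)\equiv0\ (\mathrm{mod}\ p)]$, where $B$ contains each $j\in[n/p]$ independently with probability $1/(1+e^{\lambda n/(pj)})$. Put $d=\lfloor n/(pk)\rfloor$, so that $n/(2pk)\le d<p$ and $d\cdot M\subseteq[n/p]$. The set $\Sigma(d\cdot M)=d^{-1}\Sigma(M)$ meets every residue class modulo $p$. Thus, whatever the value of $B\setminus(d\cdot M)$, at least one value of $B\cap(d\cdot M)$ makes $s(B)\equiv0\pmod p$. Each value of $B\cap(d\cdot M)$ has probability at least
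\[
\prod_{m\in M}\frac1{1+e^{\lambda n/(pdm)}}\ge\prod_{m\in M}\frac{e^{-2\lambda k/m}}2=2^{-|M|}e^{-2\lambda ks(M)}=e^{-o(k)}.
\]
Hence, $\ln(1/\delta_p)=o(k)$, uniformly in $p$. There are $O(n/(kL))$ primes up to $n/k$, so their total contribution is $o(n/L)$.
\end{proof}

By Lemmas~\ref{lem:cost} and~\ref{lem:w}, Claim~\ref{cl:upper} gives $\Delta\ge\ln\alpha-o(1)$ for every fixed $\alpha<1$, and Claim~\ref{cl:lower} gives $\Delta\le\ln\alpha+o(1)$ for every fixed $\alpha>2$. Letting $\alpha$ tend to $1$ and $2$, respectively, completes the proof.
\end{proof}

The gap of $\ln2$ comes only from the use of the two sets $M_1$ and $M_2$ in the proof of Theorem~\ref{thm:cover}. We expect that theorem to hold for all $\alpha>1$, which would give $\Delta=o(1)$, but we have not proved this.

\end{document}
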